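# Periodic solutions of the FitzHugh–Rinzel model on the whole instability interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article concerns the periodic solutions of the FitzHugh–Rinzel (FHR) model. Ambrosio et al. obtained one for small currents and a sufficiently small time-scale parameter $\epsilon$. We prove that, for every $\epsilon\le 1/10$, a periodic solution exists for all currents between the two Hopf points $\pm I^*$, including the range where canards and mixed-mode oscillations are observed. This interval is asymptotically optimal: $I^*>19/12-\epsilon$, and there is no periodic solution for $|I|\ge 19/12+5\sqrt\epsilon$. The existence result extends to a class of $C^2$ nonlinearities, uniformly in $\epsilon$.

## 1. Introduction and motivation

The goal of this article is to show that the FHR model has a periodic solution whenever its rest state is unstable. For the planar FitzHugh–Nagumo system, this follows from the Poincaré–Bendixson theorem. With a third variable that theorem is lost. Return maps are also hard to control, since trajectories may linger near a fold and perform many small oscillations there.

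Our approach is to continue periodic solutions from a Hopf point while counting the zeros of a suitable linear combination of $u'$ and $w'$. This count cannot change along the branch, and it bounds the period. Section 2 develops the method and treats general nonlinearities (Theorem 1). Section 3 treats the cubic model with explicit constants (Theorems 2 and 3). The bifurcation theorem we use is recalled in the appendix.

### 1.1 The FHR system

We consider

$$
\epsilon u'=f(u)-v+w+I,\qquad v'=u-bv,\qquad w'=\delta(-u-dw),\tag{1}
$$

with $\epsilon,\delta,b,d>0$. The standard choice is

$$
f(u)=u-u^3/3,\qquad b=4/5,\qquad d=1.\tag{2}
$$

The system of Ambrosio et al. [1] is (1)–(2) with $\delta=\epsilon$. Their simulations use $\epsilon=0.1$ and $I$ between $1.3$ and $1.5$. After a translation and a change of time, Rinzel's original burster [2] is (1)–(2) with $\epsilon=0.08$, $\delta=0.00125$ and $I=-1.3375$.

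Periodic solutions are always understood to be nonconstant. We call one a *one-spike solution* if $u$ and $w$ each have exactly one local maximum and one local minimum per minimal period.

### 1.2 Earlier results

Theorem 1 of [1] gives a periodic solution for small $\epsilon$ and $I\in[0,I_0)$. The number $I_0$ comes from a continuity argument at $I=0$ and is not estimated.

Relaxation oscillations in $\mathbb R^3$ with regular jump points were constructed in [3]. Mixed-mode oscillations in related systems with three time scales are analyzed by singular perturbation methods in [4, 5], and the FHR transitions are studied numerically in [6]. The closest result near the Hopf point is due to Kristiansen [7]. For analytic systems and small $\epsilon$, he continues the Hopf cycles to canard cycles in a small fixed neighborhood of a folded saddle-node. To our knowledge, no earlier theorem covers the whole instability interval of (1).

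Continuation with a preserved number of zeros goes back to Rabinowitz [8], and was used for periodic solutions of delay equations by Mallet-Paret and Nussbaum [9]. We combine this idea with the global Hopf theorem of Alexander and Yorke [10]. The new ingredients are the quantity whose zeros are counted and the estimates showing that the count is preserved.

## 2. Analysis of the FHR system

Put $y=-w$ and $\beta=\delta d$. Since the nonlinearity will be deformed, we write

$$
\epsilon u'=g(u)-v-y+I,\qquad v'=u-bv,\qquad y'=\delta u-\beta y.\tag{3}
$$

Throughout, $g\in C^2$, $g'\le a_1<1/b$, and $\mu:=b-\beta>0$. There is then a unique stationary point, given by $(1/b+1/d)u^*-g(u^*)=I$.

Along a solution, let $a=g'(u)$ and $X=(\xi,\eta,\zeta)=(u',v',y')$. Then $X'=J(a)X$, that is,

$$
\epsilon\xi'=a\xi-\eta-\zeta,\qquad \eta'=\xi-b\eta,\qquad \zeta'=\delta\xi-\beta\zeta.\tag{4}
$$

In particular,

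$$
(\epsilon\xi^2+\eta^2+\zeta^2/\delta)'=2(a\xi^2-b\eta^2-d\zeta^2),\tag{5}
$$

so no periodic orbit lies entirely in $\{a<0\}$.

### 2.1 Basic stability analysis

Let $\omega>0$ be the solution, unique if it exists, of the first equation below, and define $a_H$ by the second:

$$
\epsilon=\frac1{\omega^2+b^2}+\frac{\delta}{\omega^2+\beta^2},\qquad a_H=\frac b{\omega^2+b^2}+\frac{\delta\beta}{\omega^2+\beta^2}.\tag{6}
$$

Set $a_H=+\infty$ if there is no such $\omega$.

**Proposition 1.** *Let $a<1/b$. The matrix $J(a)$ has an eigenvalue in $(-b,-\beta)$, and the product of the other two is positive. These two have negative real parts for $a<a_H$ and positive real parts for $a>a_H$. At $a=a_H$ they cross the imaginary axis transversally at $\pm i\omega$.*

**Proof.** The eigenvalues are the roots of
$$P(z)=(\epsilon z-a)(z+b)(z+\beta)+(z+\beta)+\delta(z+b),$$
and the eigenvector for $z$ is $\big(1,\frac1{z+b},\frac\delta{z+\beta}\big)$. The first assertion follows from $P(-b)<0<P(-\beta)$ and $P(0)>0$.

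The equation $P(z)=0$ reads $a=L(z):=\epsilon z+\frac1{z+b}+\frac\delta{z+\beta}$, which for $z=i\omega$ is (6). By (5), $J(a)$ is stable for $a<0$. Finally,
$$\operatorname{Re}L'(i\omega)=\frac{2\omega^2}{(\omega^2+b^2)^2}+\frac{2\delta\omega^2}{(\omega^2+\beta^2)^2}>0,$$
so $\operatorname{Re}\,dz/da>0$ at the crossing. ∎

### 2.2 A nodal property

Fix $R>0$ such that $\lambda:=\beta+\delta R<b$, and put
$$\Phi=\xi+R\zeta,\qquad N(a)=1-(b-\lambda)(a+1/R+\epsilon\lambda).$$
Then

$$
(e^{\lambda t}\zeta)'=\delta e^{\lambda t}\Phi.\tag{7}
$$

At a point where $\Phi=\Phi'=0$, we have $\xi=-R\zeta$ and $\xi'=-\lambda\xi$. Using (4) and its derivative, we obtain there

$$
\eta=(a+1/R+\epsilon\lambda)\xi,\qquad \epsilon\Phi''=R\zeta\,\big(N(a)+g''(u)R\zeta\big).\tag{8}
$$

Where $\zeta\neq0$, let $r=-\xi/\zeta$ and $h=\eta/\zeta$. Then $\Phi=\zeta(R-r)$ and

$$
\epsilon r'=1+h+ar+\epsilon r(\beta+\delta r),\qquad h'=-r-(\mu-\delta r)h.\tag{9}
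$$

On a line $h=h_2-\epsilon\kappa r$, the terms quadratic in $r$ cancel and

$$
(h+\epsilon\kappa r)'=C(\kappa)-rA(\kappa,a),\tag{10}
$$

where
$$C(\kappa)=\kappa(1+h_2)-\mu h_2,\qquad A(\kappa,a)=1-\delta h_2-\kappa a+\epsilon\kappa(\kappa-b).$$

We now let $g=g_\alpha$ and $I=I_\alpha$ depend smoothly on $\alpha\in[0,1]$, the other parameters being fixed. We assume that there are constants $a_0>0$, $h_1>h_2>0$ and $\kappa_2>\kappa_1>0$ such that the following hold for all $\alpha$.

**(H1)** $N(a_1)>0$, $\;h_2>\epsilon\kappa_2R$, $\;(h_1-h_2)(1-\delta h_1)>\epsilon\kappa_1\mu h_1$, and
$$A(\kappa_1,a_1)\ge0,\qquad C(\kappa_1)>0,\qquad C(\kappa_2)>R\,A(\kappa_2,-a_0).$$

**(H2)** All periodic orbits lie in a bounded set independent of $\alpha$.

**(H3)** At any point of a periodic orbit with $\zeta\ne0$, $0\le r\le R$ and $a<-a_0$, we have $h>h_2$ and $1+h+aR>0$.

**(H4)** At any point of a periodic orbit with $\Phi=\Phi'=0$, we have $N(a)+g''(u)R\zeta>0$.

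**Proposition 2.** *Let $t_1$ be a global minimum of $y$ on a periodic solution. Then $\Phi(t_1)>0$, and the first zero $t_2>t_1$ of $\Phi$ is simple. On $(t_1,t_2]$ we have $\zeta>0$ and $h>0$. The same holds at a global maximum, with the signs of $\Phi$ and $\zeta$ reversed.*

**Proof.** The function $e=d\,y-bv$ satisfies $e'+be=-(\mu/\delta)y'$. Hence
$$e(t)=\frac{\mu b}{\delta}\int_0^\infty \exp(-b\tau)\,\big(y(t-\tau)-y(t)\big)\,d\tau .$$
At $t_1$ we have $u=d\,y$, so $\eta(t_1)=e(t_1)>0$. Also $y''(t_1)=\delta\xi(t_1)\ge0$. Equality would give $y'''(t_1)=-\delta\eta(t_1)/\epsilon<0$, which is impossible at a minimum. Thus $\Phi(t_1)=\xi(t_1)>0$.

The zero $t_2$ exists because $\Phi$ has mean zero. By (7), $\zeta>0$ on $(t_1,t_2]$, so $r\le R$ there. Moreover $h\to+\infty$ as $t\downarrow t_1$. Define
$$H(r)=\min\{h_1,\ h_2-\epsilon\kappa_1r,\ h_2-\epsilon\kappa_2r\},\qquad r_1=\frac{h_1-h_2}{\epsilon\kappa_1}.$$
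By (H1), $H>0$ for $r\le R$. We check that the motion crosses each closed edge of the graph of $H$ strictly upward.

- For $r\le-r_1$, we have $h'=|r|(1-\delta h_1)-\mu h_1>0$.
- For $-r_1\le r\le0$, expression (10) with $\kappa=\kappa_1$ is at least $C(\kappa_1)>0$.
- For $0\le r\le R$, we have $h\le h_2$, so $a\ge-a_0$ by (H3). Expression (10) with $\kappa=\kappa_2$ is then at least $C(\kappa_2)-rA(\kappa_2,-a_0)$. This is affine in $r$ and positive at $r=0$ and $r=R$.

There can therefore be no first contact, and $h>H(r)$ on $(t_1,t_2]$.

It remains to prove $r'(t_2)>0$. If $a<-a_0$, this follows from (H3) and (9). If $a\ge-a_0$, evaluate (9) at $(R,H(R))$. There $h'<0$ and $(h+\epsilon\kappa_2r)'>0$, so $r'>0$. Since $r'$ increases with $h$, also $r'(t_2)>0$. Thus $\Phi'(t_2)=-\zeta r'<0$.

The case of a maximum is identical, since $r$ and $h$ are unchanged by $X\mapsto-X$. ∎

Let $\mathcal N$ be the set of triples $(\alpha,T,x)$ such that the solution through $x$ is nonconstant and has period $T>0$, not necessarily minimal. Let $\mathcal S\subset\mathcal N$ consist of the triples for which $\Phi$ has exactly two zeros in $[0,T)$, both simple.

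**Proposition 3.** *The set $\mathcal S$ is open and closed in $\mathcal N$. Its elements are one-spike solutions, and along them*

$$
\zeta\neq0\ \text{ and }\ r<R\quad\Longrightarrow\quad h>0.\tag{11}
$$

**Proof.** Openness is clear. Consider a limit in $\mathcal N$ of elements of $\mathcal S$. Its function $\Phi$ changes sign at most twice per period, hence exactly twice.

Suppose that $\Phi(t_0)=\Phi'(t_0)=0$. Then $\zeta(t_0)\ne0$, for otherwise (8) would give $X(t_0)=0$. By (8) and (H4), $\Phi''(t_0)$ is nonzero and has the sign of $\zeta(t_0)$. In particular, all zeros of $\Phi$ are isolated.

Say $\zeta(t_0)>0$, the other case being symmetric. Then $t_0$ is interior to the maximal interval $K$ on which $\Phi\ge0$, which is unique modulo $T$. By Proposition 2, $K$ contains a global minimum $t_1$ of $y$. Since $e^{\lambda t}\zeta$ increases on $K$, we have $t_1<t_0$. The first zero of $\Phi$ after $t_1$ lies in $(t_1,t_0]$ and is simple. So $\Phi$ changes sign inside $K$, a contradiction. Hence all zeros are simple, and $\mathcal S$ is closed.

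Now take an element of $\mathcal S$. By (7), $\zeta$ has only two zeros per period, a global minimum $t_1$ and a global maximum $t_3$ of $y$. Between them, $\Phi$ has exactly one zero $t_2$. We have $r<R$ on $(t_1,t_2)$ and $r>R$ on $(t_2,t_3)$, so Proposition 2 gives (11) on this half of the orbit.

On $(t_1,t_2)$, the ratio $r$ goes from $-\infty$ to $R$, and $\epsilon r'=1+h>0$ whenever $r=0$. Thus $\xi$ vanishes exactly once in $(t_1,t_3)$. The other half of the orbit is treated in the same way. ∎

### 2.3 A bound on the period

**Proposition 4.** *The period $T$ is bounded on $\mathcal S$.*

**Proof.** Suppose that $T_n\to\infty$ and $\alpha_n\to\alpha$. Let $x^*$ be the stationary point at $\alpha$, and put $a^*=g_\alpha'(u^*)$.

By (H2) and the one-spike property, the integrals of $|\xi_n|$ and $|\zeta_n|$ over a period are bounded. The second equation of (4) gives $b\int|\eta_n|\le\int|\xi_n|$. Hence $m_n:=\min|X_n|\to0$, and the orbits come arbitrarily close to $x^*$. If $a^*<a_H$, this is impossible, because a fixed neighborhood of $x^*$ is attracted to the stationary point for all nearby $\alpha$. So $a^*\ge a_H$.

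Put $c_n=\min\{\max|X_n|,\sqrt{m_n}\}$. There are times $t_n$ and lengths $L_n\to\infty$ such that
$$|X_n(t_n)|=c_n,\qquad |X_n|\le c_n\ \text{ on }[t_n,t_n+L_n].$$
Indeed, if $c_n=\max|X_n|$, take a point of maximum. Otherwise take the last time before a point of minimum at which $|X_n|=\sqrt{m_n}$, and note that the coefficients of (4) are bounded.

On these intervals the orbits tend uniformly to $x^*$. A subsequence of $X_n(t_n+\cdot)/c_n$ therefore converges to a nonzero solution $Y$ of $Y'=J(a^*)Y$. It is bounded on $[0,\infty)$, and its third component changes sign at most twice. Boundedness excludes modes with positive real part, and the sign condition excludes the modes $\pm i\omega$. By Proposition 1, $Y(0)$ is an eigenvector for the unique negative eigenvalue $-\ell$.

Since $P(-\lambda)=-\delta RN(a^*)<0<P(-\beta)$, we have $\beta<\ell<\lambda$. On this eigenvector,
$$r=\frac{\ell-\beta}{\delta}\in(0,R),\qquad h=-\frac{r}{b-\ell}<0 .$$
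For large $n$, this contradicts (11) at time $t_n$. ∎

### 2.4 Existence of periodic solutions

**Proposition 5.** *Assume (H1)–(H4) and $g_0'<0$. Suppose that $g_\alpha'(u^*)$ equals $a_H$ at exactly one $\alpha_0\in[0,1]$, and that $0<\alpha_0<1$. Suppose also that this crossing is transversal and that the stationary point $x^*$ is constant for $\alpha$ near $\alpha_0$. Then (3) has a one-spike solution for $\alpha=1$.*

**Proof.** Let a sequence in $\mathcal N$ converge to $(\alpha,T,x)$, with $x$ stationary and $0\le T<\infty$. A subsequence of $X_n/\max|X_n|$ converges in $C^1$ to a nonzero solution of the linearization at $x$. This solution has period $T$, and is constant if $T=0$.

By Proposition 1, $\alpha=\alpha_0$ and $T=2\pi j/\omega$ for some integer $j\ge1$. The limit of the normalized $\Phi_n$ is a nonzero sinusoid, because $1+\delta R/(i\omega+\beta)\ne0$. Hence, for large $n$, $\Phi_n$ has exactly $2j$ zeros per period, all simple.

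Put $p_0=(\alpha_0,2\pi/\omega,x^*)$. We have shown that every element of $\mathcal N$ near $p_0$ lies in $\mathcal S$, and that $p_0$ is the only stationary triple at which $\mathcal S$ can accumulate. By Proposition 3, the connected set given by Theorem A, on the interval $0<\alpha<1$, lies in $\mathcal S\cup\{p_0\}$.

This set is bounded, by (H2) and Proposition 4, and its closure contains no other stationary triple. It must therefore accumulate at $\alpha=0$ or $\alpha=1$, at an element of $\mathcal S$. The value $\alpha=0$ is excluded by (5). ∎

**Theorem 1.** *Let $b,d>0$, and let $f\in C^2(\mathbb R)$ satisfy $\sup f'<1/b$ and $\limsup_{|u|\to\infty}f'(u)<0$. There is $\delta_0>0$ such that, for all $\delta\le\delta_0$, all $\epsilon>0$ and all $I$, the following holds. If the stationary point of (1) has an eigenvalue with positive real part, then (1) has a one-spike periodic solution.*

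**Proof.** Let $a_1=\sup f'$. Instability gives $0<a_H<f'(u^*)\le a_1$, so $u^*$ and $I$ range over bounded sets. By (6), it also gives $\omega^2>b/a_1-b^2>0$ and $\epsilon<a_1/b+\delta/\omega^2$. For small $\delta$, we thus have $\epsilon\le\epsilon_1$ for a fixed $\epsilon_1<1/b^2$.

Keep $I$ fixed and set
$$g_\alpha(u)=\alpha f(u)+(1-\alpha)\big(f(u^*)+u^*-u\big).$$
The stationary point does not move, and $g_\alpha'(u^*)$ increases linearly from $-1$ to $f'(u^*)>a_H$. It remains to verify (H1)–(H4).

We have $u(g_\alpha(u)+I)\le M-cu^2$ with uniform constants $M,c>0$. For small $\delta$, the function $V=\epsilon u^2+v^2+y^2/\delta$ satisfies $V'\le2M-2\delta d\,V$. Hence $y^2\le M/d$ on periodic orbits. Differentiating $\epsilon u^2+v^2$ then bounds $v$. At an extremum of $u$ we have $g_\alpha(u)+I=v+y$, which bounds $u$.

These bounds are uniform in $\alpha,\epsilon,\delta$ and $I$. They give (H2) and $\zeta=O(\delta)$. They also make (H3) vacuous for a fixed large $a_0$.

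Choose $R$ with $b(a_1+1/R)<1$, and take $\kappa_1=b$, $\kappa_2=2b$. Choose $h_2$ so large that
$$h_2>2\epsilon_1bR,\qquad bh_2>R(1+2ba_0+2\epsilon_1b^2).$$
Finally, choose $h_1$ with $(1-\epsilon_1b^2)h_1>h_2$. At $\delta=0$, all inequalities in (H1) are then strict, uniformly in $\epsilon\le\epsilon_1$. They persist for small $\delta$, and (H4) follows from $\zeta=O(\delta)$. Proposition 5 applies. ∎

## 3. Dynamics with the cubic nonlinearity

From now on we assume (2) and $0<\epsilon,\delta\le1/10$, so that $\beta=\delta$. Equation (6) has a solution $\omega$, and
$$0<a_H=b\epsilon-\frac{\mu\delta}{\omega^2+\delta^2}<b\epsilon.$$
The stationary point satisfies $I=\frac54u^*+\frac13u^{*3}$. It is linearly unstable exactly for $|I|<I^*$, where

$$
I^*=\tfrac54u_H+\tfrac13u_H^3,\qquad u_H=\sqrt{1-a_H},\qquad \tfrac{19}{12}-\epsilon<I^*<\tfrac{19}{12}.\tag{12}
$$

### 3.1 Bounds on periodic solutions

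We use the deformation
$$g(u)=\sigma f(u)-(1-\sigma)u/3,\qquad 0\le\sigma\le1.$$
System (3) is then invariant under $(u,v,y,I)\mapsto-(u,v,y,I)$. Put $k=1+\delta$ and
$$F=v+y-I,\qquad Z=\frac{9(y-\delta v)}{5\mu}-I.$$
In these variables,

$$
\epsilon u'=g(u)-F,\qquad F'=k\big(u-\tfrac49I\big)-BF+\rho Z,\qquad Z'=\gamma(F-Z),\tag{13}
$$

with $B=(b+\delta^2)/k$, $\rho=5\mu^2/(9k)$ and $\gamma=9\delta/(5k)$. These constants satisfy
$$B-\rho=\tfrac49k,\qquad 0.73<B<0.8,\qquad \rho<0.36,\qquad \gamma<0.164,\qquad 2\rho\le B-\gamma/2 .$$
With $E:=bv-y$, we also have

$$
E=\frac\mu k(F-Z),\qquad y=\frac49I+\frac\delta kF+\frac{5\mu}{9k}Z=\frac49(I+F)-\frac59E.\tag{14}
$$

**Proposition 6.** *On a periodic orbit, $Z\ge-\frac23-6\epsilon\delta$ if $I\le\frac{19}{12}$, and $Z\le\frac23+6\epsilon\delta$ if $I\ge-\frac{19}{12}$. If $|I|\le\frac{19}{12}$, then*
$$|Z|<\tfrac34,\qquad |F|<2.1,\qquad |y|<1.25,\qquad |u|<6.3,\qquad a>-5 .$$

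**Proof.** Let $I\le19/12$. Put $\tilde F=F+\frac23$, $\tilde Z=Z+\frac23$ and $\Lambda=\frac{62}{27}-\frac49I>\frac32$. Then
$$F'=k(u-2)+k\Lambda-B\tilde F+\rho\tilde Z.$$
Consider
$$V=\frac{k\epsilon}2(u-2)^2+\frac12\tilde F^2+\frac{\rho}{2\gamma}\tilde Z^2-\frac{k\Lambda}\gamma\tilde Z .$$
Since $g(u)+\frac23=-\frac13(u-2)\big(\sigma(u+1)^2+1-\sigma\big)$, we find
$$V'+\gamma V=k(u-2)^2\Big[\frac{\epsilon\gamma}2-\frac{\sigma(u+1)^2+1-\sigma}3\Big]-\Big(B-\frac\gamma2\Big)\tilde F^2+2\rho\tilde F\tilde Z-\frac\rho2\tilde Z^2 .$$

The quadratic form in $(\tilde F,\tilde Z)$ is nonpositive, because $2\rho\le B-\gamma/2$. The first term is affine in $\sigma$, and it is nonpositive for $\sigma=0$. For $\sigma=1$ it is positive only if $|u+1|<0.16$, and then $(u-2)^2<10$. Hence $V'+\gamma V\le5k\epsilon\gamma$, so $V\le5k\epsilon$ on a periodic orbit. This gives $-\Lambda\tilde Z\le5\epsilon\gamma\le9\epsilon\delta$, which is the lower bound on $Z$. The upper bound follows by symmetry.

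Now let $|I|\le19/12$ and $W=\frac12(k\epsilon u^2+F^2)$. Then
$$W'+W\le k\big(ug(u)+\tfrac\epsilon2u^2\big)+1.05|F|-0.23F^2\le0.91+1.2 .$$
Hence $|F|<2.1$, and the bound on $y$ follows from (14).

At a point where $|u|$ attains its maximum $U$, we have $g(u)=F$. Since $|g(u)|\ge|u|/3$ for $|u|\ge2$, we get $U<6.3$. Finally, $a\ge g'(U)$ on the orbit. If $U\le2.1$, then $g'(U)>-5$ directly. If $U>2.1$, then $g'(U)=3g(U)/U-2g'(0)>-5$. ∎

### 3.2 Periodic solutions between the Hopf points

**Theorem 2.** *Assume (2) and $0<\epsilon,\delta\le1/10$. For every $I\in(-I^*,I^*)$, system (1) has a one-spike periodic solution.*

**Proof.** Choose a smooth path that first raises $\sigma$ from $0$ to $1$ with $I=0$, and then moves $I$ monotonically to the given value with $\sigma=1$. On the first part, $u^*=0$ and $g'(0)=(4\sigma-1)/3$ crosses $a_H$ once, transversally. On the second part, $g'(u^*)>a_H$.

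Proposition 6 gives (H2). We verify the other hypotheses for all $\sigma\in[0,1]$ and $|I|\le19/12$, with $a_1=1$ and
$$\frac1R=\frac15+4\delta,\quad h_2=2+\frac1{5\delta},\quad h_1=h_2+\frac1{10\delta},\quad \kappa_1=0.8-2.2\delta,\quad \kappa_2=4,\quad a_0=\frac74 .$$
Put $s=\delta R=5\delta/(1+20\delta)$. Both $s$ and $3s-\delta$ increase with $\delta$ on $(0,1/10]$, so
$$s\le\tfrac16,\qquad 3s-\delta\le\tfrac25,\qquad b-\lambda\ge\tfrac8{15}.$$

*Verification of (H1).* Expanding $N(1)$ gives
$$N(1)=0.04+s-s(0.2+4\delta)(1-4\delta)-\epsilon\lambda(b-\lambda).$$
Since $(0.2+4\delta)(1-4\delta)\le0.36$ and $\lambda(b-\lambda)\le0.16$,

$$
N(1)\ge0.024+0.64s\ge4.7s^2.\tag{15}
$$

Next, $h_2\ge4>\epsilon\kappa_2R$. Using $\delta h_1\le1/2$, we get
$$(h_1-h_2)(1-\delta h_1)\ge0.05/\delta>0.032/\delta\ge\epsilon\kappa_1\mu h_1 .$$
Moreover,
$$A(\kappa_1,1)=0.2\delta-2.2\epsilon\kappa_1\delta>0,\qquad C(\kappa_1)=0.56-4.6\delta>0 .$$
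Finally, $A(4,-7/4)\le9.08$, whereas the arithmetic–geometric mean inequality gives
$$\frac{C(4)}R\ge\Big(10.4+\frac{0.64}\delta\Big)(0.2+4\delta)=4.64+41.6\delta+\frac{0.128}\delta>9.25 .$$

*Verification of (H3).* By symmetry we may take $\zeta>0$. Put $D=u-y=\zeta/\delta>0$. Then $\eta=D-E$, so $\delta h=1-E/D$. We must prove

$$
1-E/D>\max\{0.2+2\delta,\ |a|s-\delta\}.\tag{16}
$$

Since $0\le r\le R$, we have $F=g(u)+\epsilon r\zeta\le g(u)+D/60$. Whenever $E>0$, (14) and Proposition 6 give

$$
E\le\frac45\Big(g(u)+\frac34+\frac D{60}\Big),\qquad D\ge u-\frac{19}{27}-\frac49\Big(g(u)+\frac D{60}\Big)+\frac59E.\tag{17}
$$

The condition $a<-7/4$ forces $|u|>1.65$. As $u>y>-1.25$, we have $u>1.65$. There are two cases.

1. Let $u\le2$. Then $g(u)\le f(1.65)<0.16$ and $|a|\le3$, so the right side of (16) is at most $2/5$. If (16) failed, we would have $E\ge3D/5$. The first inequality of (17) would then give $D<1.25$, and the second $D>1.29$.
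2. Let $u>2$. Then $g(u)<-2/3$ and $|a|<5$, so the right side of (16) is at most $5/6$. If (16) failed, we would have $E\ge D/6$. The first inequality of (17) would then give $D<0.44$, and the second $D>1.2$.

Both cases are contradictory, so (16) holds.

*Verification of (H4).* Again take $\zeta>0$, so that $r=R$ and $r'=0$. By (9) and (H3), $a\ge-7/4$. If $u\le0$, then $g''(u)\ge0$ and (H4) follows from $N(a)\ge N(1)>0$.

Let $u>0$. Here $\xi=-sD$ and $F=g(u)+\epsilon sD$. Inserting (8) and (14) into $D-\eta=E$ gives
$$D\Big[k+s(a+\epsilon\lambda)-\frac{\epsilon s\mu}k\Big]=\frac\mu k\big(g(u)-Z\big)\le\frac45\Big(\frac23+\frac34\Big)=\frac{17}{15}.$$
The bracket is at least $1+\delta-1.83s$. This is at least $0.756$, because $3s\le\delta+2/5$. Hence $D<3/2$, and (15) gives $s^2D^2<(b-\lambda)N(1)$. Since $1-a\ge\sigma u^2$,
$$-g''(u)R\zeta=2\sigma usD\le(b-\lambda)\sigma u^2+\frac{s^2D^2}{b-\lambda}<(b-\lambda)(1-a)+N(1)=N(a).$$

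This proves (H4), and Proposition 5 applies. ∎

**Remark 1.** For $\epsilon=\delta=0.1$, equation (6) gives $\omega^2<10.5$, hence $a_H<0.0734$ and $I^*>1.5$. Theorem 2 therefore covers every $I\in[1.3,1.5]$, the range in which [1] reports mixed-mode oscillations. By (12), it also covers Rinzel's bursting parameters. In both settings a one-spike periodic orbit exists in addition to the more complex oscillations seen numerically.

### 3.3 Absence of periodic solutions for larger currents

**Theorem 3.** *Assume (2) and $0<\epsilon,\delta\le1/10$. If $|I|\ge\frac{19}{12}+5\sqrt\epsilon$, then (1) has no periodic solution.*

**Proof.** By symmetry take $I>0$, and suppose there is a periodic solution. By (13) and Proposition 6,
$$F'\le\psi(u)+\epsilon B\xi,\qquad \psi(u):=k\big(u-\tfrac49I\big)-Bf(u)+\rho\big(\tfrac23+6\epsilon\delta\big).$$
The function $\psi$ is increasing. Let $u_1=(1+3\sqrt\epsilon)^{1/2}$. Then $u_1-1\le\frac32\sqrt\epsilon$ and $\frac23-f(u_1)\le\frac94\epsilon$, so
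$$\psi(u_1)=k\big[u_1-1-\tfrac49\big(I-\tfrac{19}{12}\big)\big]+B\big(\tfrac23-f(u_1)\big)+6\rho\epsilon\delta\le-0.72\sqrt\epsilon+2.02\epsilon<0 .$$
At a maximum of $u$ we have $\xi=0$ and $F'=-\epsilon\xi'\ge0$. Thus $\psi(u)\ge0$ and $u>u_1$ there.

Put $\nu=B+\epsilon^{-1/2}$ and $p=\xi+\nu(u-u_1)$, so that $p>0$ at this maximum. As long as $p>0$, the function $e^{\nu t}(u-u_1)$ increases. At a first subsequent zero of $p$, we would therefore have $u>u_1$, $a<-3\sqrt\epsilon$ and $\psi(u)<(k+B|a|)(u-u_1)$. It would follow that
$$\epsilon p'\ge(a+\sqrt\epsilon)\xi-\psi(u)>(u-u_1)\Big(\frac{|a|}{\sqrt\epsilon}-B\sqrt\epsilon-1-k\Big)>0,$$
which is impossible at a first zero.

So $p$ stays positive and $u>u_1>1$ on the whole orbit. This contradicts (5). ∎

**Remark 2.** By Theorems 2 and 3, for every $\epsilon\le1/10$ the largest possible $I_0$ in Theorem 1 of [1] satisfies
$$\tfrac{19}{12}-\epsilon<I^*\le I_0\le\tfrac{19}{12}+5\sqrt\epsilon .$$
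We do not decide whether $I_0=I^*$, and we make no claim about the stability or uniqueness of the one-spike solutions.

## Appendix. The global Hopf bifurcation theorem

We use the following special case of the main theorem of [10].

**Theorem A.** *Let $x'=G(\alpha,x)$ be a $C^1$ family on $\mathbb R^3$, with $\alpha\in(0,1)$. Let $\mathcal N$ be the set of triples $(\alpha,T,x)$ such that the solution through $x$ is nonconstant and has period $T>0$, not necessarily minimal.*

*Suppose that $x^*$ is stationary for $\alpha$ near $\alpha_0$. Suppose that its Jacobian at $\alpha_0$ is invertible and has simple eigenvalues $\pm i\omega$, which cross the imaginary axis transversally. Put $p_0=(\alpha_0,2\pi/\omega,x^*)$.*

*Then there is a connected subset of $\mathcal N\cup\{p_0\}$, containing $p_0$, with at least one of the following properties:*

- *it is contained in no compact subset of $(0,1)\times[0,\infty)\times\mathbb R^3$;*
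- *its closure contains a triple $(\alpha,T,x)\ne p_0$ with $x$ stationary.*
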